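\documentclass[12pt,oneside]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spn}{span}

\title{Jumps in the growth of absolutely ubiquitous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

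\begin{abstract}
A countable, uniformly locally finite structure is \emph{absolutely ubiquitous} if its finite substructures determine it up to isomorphism. Its \emph{growth} is the function sending $n$ to the largest size of an $n$-generated substructure. Macpherson conjectured in 1988 that absolutely ubiquitous structures are $\omega$-stable, and an older question of Palyutin asks whether $\omega$-categorical universal theories are totally categorical. We prove both statements for all structures of polynomial growth. For structures whose theory is simple or NIP, we show that the growth is polynomial, exponential, or at least doubly exponential, and that $\omega$-stability holds in exactly the first two cases. So for simple and NIP theories both problems have a positive answer everywhere below doubly exponential growth. The unrestricted problems remain open. The proofs combine canonical bases with the Graham--Rothschild theorem.
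\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a countably infinite structure in a finite language, possibly with function symbols. The \emph{growth} of $M$ is the function $g$ for which $g(n)$ is the supremum of the sizes of the substructures generated by at most $n$ elements. We say $M$ is \emph{absolutely ubiquitous} if $g(n)$ is always finite, and every countable locally finite structure with the same finite substructures as $M$, up to isomorphism, is isomorphic to $M$. The basic examples are a pure set and a vector space over a finite field. Macpherson \cite{Mac} conjectured that every absolutely ubiquitous structure is $\omega$-stable. A closely related question, going back to Palyutin \cite{Pal}, asks whether a universal theory which is categorical in $\aleph_0$ must be categorical in $\aleph_1$. The principal known cases are collected below.

\begin{Theorem}[\cite{HM,Iv,Lac87,Mac,Va}]\label{thm:known}
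Suppose $M$ is absolutely ubiquitous.
\begin{enumerate}
\item If the language is relational, then $M$ has a finite partition such that every permutation preserving each part is an automorphism.
\item If $M$ is a group, then it is abelian-by-finite.
\item If algebraic closure in $M$ is trivial, then $M$ is monadically stable.
\item If algebraic closure in $M$ is $k$-degenerate for some $k$, then $M$ is stable.
\end{enumerate}
\end{Theorem}

Here \emph{$k$-degenerate} means that the algebraic closure of a set is the union of the algebraic closures of its subsets of size at most $k$. Part (1) is due to Hodkinson and Macpherson \cite{HM} (see also Lachlan \cite{Lac87}), part (2) to Macpherson \cite{Mac}, and part (3) to Ivanov \cite{Iv}. Part (4) is due to Vassiliev \cite{Va}, who also answered Palyutin's question in the $k$-degenerate case. A further special case of the conjecture is treated by S\'agi \cite{Sa}.

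The hypotheses of (1), (3) and (4) all force polynomial growth, so they exclude even vector spaces. Our aim is to reach well beyond that range. To treat the two problems together, we call a complete theory in a countable language, with infinite models, \emph{primitive} if it is axiomatized by universal sentences together with existential sentences. The theory of an absolutely ubiquitous structure is primitive and $\omega$-categorical: universal axioms list the possible $n$-generated substructures, and existential axioms say that each occurs. The theory of the infinite models of an $\omega$-categorical universal theory is also primitive. The growth of an $\omega$-categorical theory is that of its countable model. Our main result is that, for simple or NIP primitive theories, the growth has two jumps, the second of which detects $\omega$-stability.

\begin{Theorem}\label{thm:main}
Suppose $T$ is primitive and $\omega$-categorical, with growth $g$, and $T$ is simple or NIP. Then there are $C,\epsilon>0$ such that one of the following holds for all sufficiently large $n$.
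\begin{enumerate}
\item $g(n)\leq n^C$.
\item $2^{\epsilon n}\leq g(n)\leq 2^{Cn}$.
\item $g(n)\geq 2^{2^{\epsilon n}}$.
\end{enumerate}
Moreover, $T$ is $\omega$-stable if and only if (1) or (2) holds.
\end{Theorem}

This has content even for stable theories, since Hrushovski's constructions give stable $\omega$-categorical theories which are not $\omega$-stable. In the polynomial range we need no assumption of simplicity or NIP.

\begin{Theorem}\label{thm:poly}
Suppose $T$ is primitive and $\omega$-categorical, and there is $C$ such that $g(n)\leq n^C$ for infinitely many $n$. Then $T$ is $\omega$-stable.
\end{Theorem}

In particular, Macpherson's conjecture holds whenever algebraic closure is $k$-degenerate. Thus Theorem \ref{thm:poly} weakens the hypothesis of Theorem \ref{thm:known}(4) and strengthens its conclusion. For Palyutin's question we obtain the following.

\begin{Corollary}\label{cor:pal}
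Let $T$ be the theory of the infinite models of an $\omega$-categorical universal theory. Then $T$ is totally categorical in each of the following cases.
\begin{enumerate}
\item The growth of $T$ is bounded by a polynomial.
\item $T$ is simple or NIP, and $\liminf_{n}\frac1n\log\log g(n)=0$.
\end{enumerate}
\end{Corollary}

The proof of Theorem \ref{thm:main} splits according to whether $T$ is one-based. Both halves use the fact that in a primitive theory, existential quantifiers are witnessed by terms with finitely many parameters. If $T$ is one-based, we use Ramsey theory to generate a model whose vectors are too uniform to witness instability. If $T$ is not one-based, we find a system of ``points'' and ``lines'' in which an $r$-tuple of points can have $r+1$ independent points and lines as its canonical base. Adding a bounded number of generators then turns $N$ points into $N^{1+1/(2r)}$ points, and this step can be repeated.

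We do not settle either problem in full. By Theorem \ref{thm:main}, positive answers to both would follow from negative answers to the next two questions.

\begin{Question}
Is there a primitive $\omega$-categorical theory which is not simple?
\end{Question}

\begin{Question}
Is there a simple, primitive, $\omega$-categorical theory in range (3)?
\end{Question}

Range (3) is where an infinite $\omega$-categorical projective plane, in the language of join and meet, would lie, because the order of a finite plane is at least the square of the order of any proper subplane. As far as we know, the existence of such a plane is open.

\subsection{Notation and outline}

Section \ref{sec:wit} extracts what we need from primitivity, and shows that the independence property forces superpolynomial growth. Section \ref{sec:ob} shows that one-based theories are $\omega$-stable and lie in range (1) or (2). Section \ref{sec:lb} shows that the remaining simple theories lie in range (3). Section \ref{sec:end} deduces the results stated above.

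{\bf Throughout, $T$ is a primitive $\omega$-categorical theory with growth $g$ and monster model $\U$.} Elements of $\U$ are \emph{real}, and $\gen{A}$ is the substructure generated by a real set $A$. Other elements and sets live in $\U^{\eq}$, where $\acl$ and $\dcl$ are computed. A finite tuple of imaginaries is treated as one imaginary. A \emph{lift} of an imaginary is a real tuple representing it. A set is \emph{closed} if it is algebraically closed. By $\omega$-categoricity, a relation on finitely many sorts which is invariant over a finite set is definable over that set, and $\acl(a)$ meets each sort in a finite set. We use these facts without comment. For general model theory see \cite{Ho}.

We write $\ind$ for forking independence. Besides the usual forking calculus, we need the following.

\begin{Fact}[\cite{HKP,KP,Wa}]\label{fact:simple}
Suppose $T$ is simple.
\begin{enumerate}
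\item (Independence theorem.) Let $E$ be a model or a set $\acl(e)$, and let $B_1,\dots,B_m$ be independent over $E$. If $p_i\in S(EB_i)$ are nonforking extensions of a single type over $E$, then they have a common extension which does not fork over $E$.
\item Let $D(a/A)$ be the vector of all local ranks $D(\tp(a/A),\varphi,k)$, ordered coordinatewise. If $A\subseteq B$, then $D(a/B)\leq D(a/A)$, with equality if and only if $a\ind_AB$.
\item The Lascar strong type of $a$ over $Z$ has a canonical base $\kappa$, a hyperimaginary in the bounded closure $\bdd(Z)$. For $X\subseteq Z$, we have $a\ind_XZ$ if and only if $\kappa\in\bdd(X)$. Also, $\kappa$ is in the bounded closure of any Morley sequence in this type.
\item For realizations of a fixed type over $A$, independence over $A$ is a type-definable condition.
\end{enumerate}
\end{Fact}

Part (1) holds over $\acl(e)$ because equality of Lascar strong types of finite tuples over $e$ is invariant, hence definable, and so is equality of strong types.

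\section{Witnesses and the polynomial range}\label{sec:wit}

In this section we prove the elementary consequences of our standing assumptions. The first is a form of Herbrand's theorem. See \cite{Go} for a similar use of primitivity.

\begin{Lemma}\label{lem:wit}\leavevmode
\begin{enumerate}
\item If $M\prec\U$ and $A$ is a real set, then $\gen{MA}\prec\U$. Hence $\acl(MA)=\dcl(MA)=\gen{MA}^{\eq}$.
\item For each $k$ there is a type $\delta_k$ of a finite real tuple, over $\emptyset$, with the following property. If $d\models\delta_k$ and $b$ is a real tuple of length at most $k$, then every type over $b$ in at most $k$ real variables is realized in $\gen{bd}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $T$ is $\forall\exists$-axiomatized and $\omega$-categorical, it is model complete by Lindstr\"om's theorem. The structure $\gen{MA}$ inherits the universal axioms from $\U$ and the existential axioms from $M$. This proves (1).

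For (2), fix a countable $M\prec\U$. Given $b$, there are finitely many types over $b$ in at most $k$ variables, and they are isolated. By (1), some finite list of terms with parameters in $M$, evaluated at $b$, realizes all of them. That a given list does so is a first-order condition on $b$ over $M$. By compactness, finitely many lists suffice for all $b$. Let $\delta_k$ be the type of the tuple of their parameters.
\end{proof}

The absence of the strict order property goes back to \cite{Mac}. We include the short argument.

\begin{Lemma}\label{lem:nsop}
$T$ does not have the strict order property. Hence if $T$ is NIP, then it is stable.
\end{Lemma}
\begin{proof}
Suppose $<$ is a $0$-definable strict partial order on $\U^k$ with an infinite chain. Write $a\ll b$ if there is an infinite chain between $a$ and $b$. This relation is invariant, so it is definable. By compactness it is a nonempty dense strict partial order. If $a\ll b$ and $d\models\delta_{2k}$, then $\ll$ is still nonempty and dense on the finite set $\gen{abd}^k$, which is impossible. The last assertion is Shelah's theorem that an unstable theory has the independence property or the strict order property \cite{Sh}.
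\end{proof}

\begin{Proposition}\label{prop:ip}
If $T$ has the independence property, then $\log g(n)/\log n\to\infty$.
\end{Proposition}
\begin{proof}
Fix $M\prec \U$, a formula $\varphi(x,y)$ in real variables, and an $M$-indiscernible sequence $(b_i:i\in\mathbb{Q})$ shattered by $\varphi$. Let $r\geq1$. By Lemma \ref{lem:wit}(1) there is a tuple $\tau$ of terms over $M$ such that, for $1\leq i\leq 2r$, the formula $\varphi(\tau(b_1,\dots,b_{2r}),b_i)$ holds exactly when $i$ is odd. For an increasing tuple $J\in\mathbb{Q}^{2r}$, put $a_J=\tau(b_{J_1},\dots,b_{J_{2r}})$. Call a position $l$ \emph{idle} if moving $J_l$, while keeping $J$ increasing, does not change $a_J$. By indiscernibility, one instance of this implies all.

Let $a=a_{(1,\dots,2r)}$. If $l$ is idle, then by moving the $l$-th index and using indiscernibility we see that $\varphi(a,b_t)$ has the same truth value for all $t\in(l-1,l+1)$. So no two consecutive positions are idle, and at least $r$ positions are not idle.

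Suppose $J$ and $J'$ have their $l$-th entries in $(l-\frac12,l+\frac12)$ for every $l$, and $a_J=a_{J'}$. If $J_l\neq J'_l$, move $J_l$ slightly to get $J''$ such that $(J'',J')$ and $(J,J')$ have the same order type. Then $a_{J''}=a_{J'}=a_J$, so $l$ is idle. Therefore, choosing $n$ indices in each of these intervals, we obtain at least $n^r$ distinct tuples $a_J$ in a substructure with $O_r(n)$ generators. The length of these tuples does not depend on $r$, and $r$ was arbitrary.
\end{proof}

The last lemma of this section uses only $\omega$-categoricity. It is known (cf.\ \cite{ET}).

\begin{Lemma}\label{lem:fin}
For every imaginary $a$, the set $\acl(a)$ has only finitely many closed subsets, and each has the form $\acl(e)$.
\end{Lemma}
\begin{proof}
By Neumann's separation lemma and compactness, for each closed $X\subseteq\acl(a)$ there is $a_X\equiv_Xa$ with $\acl(a)\cap\acl(a_X)=X$. There are finitely many possibilities for $\tp(a,a_X)$, so the sets $X$ fall into finitely many orbits under $\Aut(\U/a)$. Every element of $\acl(a)$ has a finite orbit, so no element of $\Aut(\U/a)$ maps such an $X$ properly into itself. Thus chains of closed subsets have bounded length. It follows that each $X$ is $\acl(e)$ for some $e\in\acl(a)$, and then the orbit of $X$ is finite.
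\end{proof}

\section{A dividing line: one-basedness}\label{sec:ob}

A simple $\omega$-categorical theory is \emph{one-based} if $a\ind_{\acl(a)\cap\acl(b)}b$ for all imaginaries $a,b$. {\bf In this section $T$ is simple and one-based.} We first describe the geometry of $T$, then compute its growth, and finally prove that it is $\omega$-stable.

\subsection{Preliminaries}\label{ss:geom}

Vector spaces were recovered from one-based $\omega$-categorical simple theories in \cite{dPK,TW}. We derive the version we need directly from projective geometry.

By finite character, any two closed sets are independent over their intersection. Write $X\vee Y=\acl(XY)$. If $X$ and $Y\subseteq Z$ are closed, then $X\ind_{(X\cap Z)\vee Y}Z$, and so $(X\vee Y)\cap Z=(X\cap Z)\vee Y$. Thus the closed sets form a modular lattice. Let $\rk(a/B)$ be the length of the interval from $\acl(B)$ to $\acl(aB)$. This equals the length of the interval from $\acl(a)\cap\acl(B)$ to $\acl(a)$, so it is finite by Lemma \ref{lem:fin}. The rank is additive, and $a\ind_BB'$ if and only if $\rk(a/BB')=\rk(a/B)$.

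Fix $E=\acl(e)$. An \emph{atom} is a closed set containing $E$ and of rank one over it. A \emph{line} is the set of atoms in the join of two distinct atoms. Lines are finite by Lemma \ref{lem:fin}. As in any modular lattice, the atoms and lines form a projective geometry. It is partitioned into \emph{components}, where two distinct atoms are in the same component if and only if their line contains a third atom (see \cite{FF}).

\begin{Lemma}\label{lem:socle}
Suppose $X_0,\dots,X_m\supseteq E$ are closed and independent over $E$, and $u$ is an atom in their join. Then $u$ lies in a join of atoms from its own component, at most one from each $X_i$.
\end{Lemma}
\begin{proof}
By induction it suffices to treat $m=1$, and we may assume $u$ is in neither $X_0$ nor $X_1$. Let $u_0=X_0\cap(u\vee X_1)$. By modularity $u_0\vee X_1=u\vee X_1$, so $u_0$ is an atom by independence. Now $u\vee u_0$ has rank two over $E$ and rank one over $X_1$, so $u_1=X_1\cap(u\vee u_0)$ is an atom. Then $u,u_0,u_1$ are three distinct atoms on a line.
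\end{proof}

Let $P$ be a component with more than one atom. It is infinite dimensional, since a line of $P$ through an atom $u$ has infinitely many conjugates which are independent over $u$. By the Veblen--Young theorem, $P$ is the projective space of a vector space $V$ over a division ring $\mathbb{F}$. As lines are finite, $\mathbb{F}$ is a finite field.

Let $e'$ consist of $e$ and a generator over $E$ for each atom on some line of $P$, and let $L\leq V$ be the corresponding two-dimensional subspace. Each $\sigma\in\Aut(\U/e')$ induces a collineation of $P$ fixing this line pointwise. By the fundamental theorem of projective geometry \cite{FF}, the collineation comes from a semilinear map. Since a line is fixed pointwise, the map is linear and is scalar on $L$, and we normalize it to be the identity on $L$. Thus $\Aut(\U/e')$ acts linearly on $V$.

A vector $v$ is fixed by every $\sigma$ which fixes generators for the finitely many atoms of $L+\mathbb{F}v$. So the orbit of $v$ can be identified with the quotient of an $e'$-definable set by an invariant, hence definable, equivalence relation. In this way we regard vectors as imaginaries over $e'$. A nonzero vector is interalgebraic over $e'$ with its atom, and any linear equation among vectors from specified orbits is $e'$-definable. We do not claim that $V$ has finitely many orbits.

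If $X$ is closed and contains $e'$, then $V\cap X$ is a subspace. By Lemma \ref{lem:socle} and induction on $m$,
\[
V\cap\acl(Xv_1\dots v_m)=(V\cap X)+\spn(v_1,\dots,v_m).
\]
Hence $\rk(v_1\dots v_m/X)$ is the dimension of $\spn(v_1,\dots,v_m)$ modulo $V\cap X$.

\begin{Lemma}\label{lem:cube}
Suppose $X$ is closed and contains $e'$, and the coordinates of $w\in V^s$ are linearly independent modulo $V\cap X$. For every $n$ there are $h_1,\dots,h_n\in V^s$ such that the coordinates of $w,h_1,\dots,h_n$ are linearly independent modulo $V\cap X$, and $w+\sum_{j\in S}h_j\equiv_Xw$ for all $S\subseteq[n]$.
\end{Lemma}
\begin{proof}
Given $h_1,\dots,h_n$, let $w'$ realize $\tp(w/Xh_1\dots h_n)$ independently from $w$ over $Xh_1\dots h_n$, and put $h_{n+1}=w'-w$.
\end{proof}

\subsection{The polynomial and exponential ranges}

The two slow ranges are distinguished by whether a vector space appears.

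\begin{Proposition}\label{prop:growth}
If all components, over all sets $\acl(e)$, are singletons, then $g$ is bounded by a polynomial. Otherwise $g(n)=2^{\Theta(n)}$.
\end{Proposition}
\begin{proof}
Let $X$ be a closed set of rank $\rho$ containing $e$, and suppose $\rk(a/e)=1$. The components of the atoms generated by realizations of $\tp(a/e)$ are conjugate over $e$. So they are all singletons, or all projective spaces over one field $\mathbb{F}$. By Lemma \ref{lem:socle}, the ranks of their traces on $X$ sum to at most $\rho$. Thus $X$ contains $O(\rho+1)$, respectively $O(|\mathbb{F}|^\rho)$, realizations of $\tp(a/e)$, with constants depending only on $\tp(ae)$.

If $\rk(a/e)>1$, choose $a'\in\acl(ae)$ of rank one over $e$, and count first the choices for $a'$ and then those for $a$ over $ea'$. By induction on rank, each type has $(\rho+2)^{O(1)}$ realizations in $X$ if all components are singletons, and $2^{O(\rho+1)}$ in any case. The closure of $n$ real elements has rank $O(n)$, which gives both upper bounds.

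Now suppose some component is not a singleton, and take $V$ and $e'$ as above. By Lemma \ref{lem:cube} with $s=1$, there are $2^n$ distinct vectors $w_S=w+\sum_{j\in S}h_j$ in a single orbit, which does not depend on $n$. For $j\notin S$ we have $w_{S\cup\{j\}}=w_S+w_{\{j\}}-w_\emptyset$. Let $d\models\delta_k$ for a sufficiently large constant $k$. By Lemma \ref{lem:wit}(2) and induction on $|S|$, the substructure generated by $d$ and lifts of $e',w_\emptyset,w_{\{1\}},\dots,w_{\{n\}}$ contains a lift of every $w_S$. Lifts have bounded length, so $g(n)=2^{\Omega(n)}$.
\end{proof}

\subsection{Stability}

The main step is to show that types of rank one over models are stationary. We use the following case of the Graham--Rothschild theorem.

\begin{Fact}[\cite{GR}]\label{fact:gr}
For all $\ell,m,c$ there is $n$ with the following property. Whenever the families of $\ell$ disjoint nonempty subsets of $[n]$ are colored with $c$ colors, there are disjoint nonempty $B_1,\dots,B_m\subseteq[n]$ such that all those families whose members are unions of sets $B_j$ have the same color.
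\end{Fact}

Given $S_1,\dots,S_t\subseteq[n]$, the \emph{column} at $j\in[n]$ is $(1_{S_1}(j),\dots,1_{S_t}(j))$. The \emph{pattern} of $(S_1,\dots,S_t)$ is the list of its distinct nonzero columns, in order of first occurrence.

\begin{Proposition}\label{prop:stat}
If $M\prec\U$ and $\rk(x/M)=1$, then $p=\tp(x/M)$ has a unique global nonforking extension.
\end{Proposition}
\begin{proof}
Suppose not. Then there are a real tuple $b$ and a formula $\varphi$ such that $\varphi(x,b)$ and $\neg\varphi(x,b)$ each belong to a nonforking extension of $p$. By the independence theorem, the following holds.
\begin{itemize}
\item[$(\dagger)$] If $b_1,b_2$ realize $\tp(b/M)$ and are independent over $M$, then some $x'\models p$ satisfies $x'\ind_Mb_1b_2$ and $\varphi(x',b_1)\wedge\neg\varphi(x',b_2)$.
\end{itemize}
Let $E=\acl(xb)\cap M^{\eq}$, say $E=\acl(e)$, and let $P$ be the component over $E$ of the atom $\acl(ex)$. Note that if $b_1,\dots,b_m$ realize $\tp(b/M)$ and are independent over $M$, then $M,b_1,\dots,b_m$ are independent over $E$.

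Suppose first that $P$ is a singleton. Take $b_1,b_2$ as in $(\dagger)$. The realizations of $\tp(x/e)$ satisfying $\varphi(\cdot,b_1)\wedge\neg\varphi(\cdot,b_2)$ form an infinite definable set. By Lemma \ref{lem:wit}(1), infinitely many of them lie in $\acl(Mb_1b_2)$. None lies in $M^{\eq}$, because $b_1\equiv_Mb_2$. Each generates an atom which is alone in its component, so by Lemma \ref{lem:socle} each lies in $\acl(eb_1)\cup\acl(eb_2)$. This set is finite in each sort, a contradiction. So $P$ is not a singleton.

\medskip
\noindent\emph{Step 1: Passing to vectors.} Choose $a$ generating another atom of $P$, with $a\ind_{Ex}M$. Then $a\ind_Mx$. If $x'\models p$ is independent from $x$ over $M$, the independence theorem gives $a^*$ with $a^*x\equiv_Max\equiv_Ma^*x'$, and so $\acl(ex')\in P$. Any two realizations of $p$ are each independent from a third. Hence all realizations of $p$ generate atoms of $P$, and $P$ is invariant over $M$. The elements in the sort of $x$ which generate atoms of $P$ form an infinite set which is definable over $ex$ and invariant over $M$. It is therefore $M$-definable, and has infinitely many elements in $M^{\eq}$. So $M^{\eq}$ contains a line of $P$, and we may construct $V$ as in Subsection \ref{ss:geom} with $e'\in M^{\eq}$.

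Let $V_0=V\cap M^{\eq}$, and let $w\in V^s$ be a basis of $V\cap\acl(Mb)$ modulo $V_0$. We allow $s=0$. By Lemma \ref{lem:wit}(1), $w=f(b)$ for an $M$-definable function $f$. If $b_1,\dots,b_m$ realize $\tp(b/M)$ and are independent over $M$, then Lemma \ref{lem:socle} gives
\begin{equation}\label{eq:span}
V\cap\acl(Mb_1\dots b_m)=V_0+\spn(f(b_1),\dots,f(b_m)),
\end{equation}
where the span of a list of tuples means the span of their coordinates.

Let $v_x$ be a vector spanning the atom $\acl(ex)$, and let $\chi$ isolate $\tp(xv_x/e')$. There is $t$ such that $\chi(\cdot,v)$ has at most $t$ solutions for every $v$. Define
\[
\theta(v;y,y'):=\exists z\,\big(\chi(z,v)\wedge\varphi(z,y)\wedge\neg\varphi(z,y')\big).
\]

\medskip
\noindent\emph{Step 2: An indiscernible cube.} We claim that for every $n$ there are tuples $(b_S:S\subseteq[n])$ such that the following hold, where $w_S=f(b_S)$ and $h_j=w_{\{j\}}-w_\emptyset$.
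\begin{enumerate}
\item[(a)] $b_S\equiv_Mb$ and $w_S=w_\emptyset+\sum_{j\in S}h_j$ for all $S$.
\item[(b)] If $1_{S_1},\dots,1_{S_m}$ are affinely independent in $\mathbb{F}^n$, then $b_{S_1},\dots,b_{S_m}$ are independent over $M$.
\item[(c)] $\tp(b_{S_1},\dots,b_{S_m}/M)$ depends only on $m$ and the pattern of $(S_1,\dots,S_m)$.
\end{enumerate}

To get (a) and (b), take the tuples $w_S$ from Lemma \ref{lem:cube} with $X=M^{\eq}$. Choose the $b_S$ one at a time, with $b_Sw_S\equiv_Mbw$ and with $b_S$ independent over $Mw_S$ from all the $w_{S'}$ and all earlier choices. Put $\rho=\rk(b/M)$. In the situation of (b), the tuples $w_{S_i}$ have total rank $ms$ over $M$, and each $b_{S_i}$ contributes a further $\rho-s$. So the $b_{S_i}$ have total rank $m\rho$, as required.

Conditions (a) and (b) are type-definable over $M$. They are preserved on passing to a subcube $S\mapsto\bigcup_{j\in S}B_j$, where the $B_j$ are disjoint, nonempty and ordered by their least elements. Patterns are preserved too. A tuple of sets with a given pattern of length $\ell$ is determined by the $\ell$ disjoint sets of positions at which its nonzero columns occur. So, starting from a large cube and applying Fact \ref{fact:gr} repeatedly, we obtain (c) for any finite set of formulas over $M$. The claim follows by compactness.

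Let $\Lambda=\mathbb{F}^s$. For $\alpha\in\Lambda$ and $h\in V^s$, let $\alpha\cdot h\in V$ be the corresponding linear combination. For $\lambda\in\Lambda^n$, put
\[
v(\lambda)=\sum_{j}\lambda_j\cdot h_j=\sum_{\alpha\neq0}\alpha\cdot(w_{\lambda^{-1}(\alpha)}-w_\emptyset).
\]
Given $F,F'\subseteq[n]$, define the pattern of $(\lambda,F,F')$ to be the list of the distinct nonzero triples $(\lambda_j,1_F(j),1_{F'}(j))$ in order of first occurrence. Applying (c) to the sets $\emptyset$, $F$, $F'$ and $\lambda^{-1}(\alpha)$ for $\alpha\neq0$, we obtain the following.
\begin{itemize}
\item[$(\ddagger)$] For each fixed $u\in V_0+\spn(w_\emptyset)$, the type of $(u+v(\lambda),b_F,b_{F'})$ over $M$ depends only on the pattern of $(\lambda,F,F')$.
\end{itemize}
The number of such patterns is at most a constant $R$ depending only on $|\Lambda|$.

\medskip
\noindent\emph{Step 3: A consistent formula.} Let $k=2|\Lambda|R$ and $Q=\Lambda^k\times\{0,1\}$, and put $n=|Q|+2k$. Identify $Q$ with an initial segment of $[n]$, and name the remaining positions $j_1,j_1^*,\dots,j_k,j_k^*$. Fix a cube as in Step 2 of dimension $n+2^t$, and extend elements of $\Lambda^n$ by zeros. For $i\in[k]$, put
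\[
F_i=(\Lambda^k\times\{1\})\cup\{j_i^*\}\quad\text{and}\quad F_i'=F_i\cup\{j_i\}.
\]
Let $\gamma_i\in\Lambda^n$ be the $i$-th coordinate function on $Q$, and zero elsewhere. Call $(v(\gamma_i),b_{F_i},b_{F_i'})$ the $i$-th \emph{block}.

Let $\mathcal{F}$ consist of $\emptyset$, the singletons from $Q$, and all the sets $F_i$ and $F_i'$. Their indicator vectors form an affine basis of $\mathbb{F}^n$, so $(b_S:S\in\mathcal{F})$ is independent over $M$. The vectors $v(\gamma_i)$ are definable over $M$, $b_\emptyset$ and the $b_{\{j\}}$ with $j\in Q$. They are linearly independent modulo $V_0$ if $s>0$, and zero if $s=0$. So the $k$ blocks are independent over $M$. By $(\ddagger)$ there is $I\subseteq[k]$ of size $2|\Lambda|$ such that the blocks indexed by $I$ all have the same type over $M$.

Fix $i\in I$. By $(\dagger)$ and extension, there is a vector $v'$, independent over $M$ from the $i$-th block, with $\theta(v';b_{F_i},b_{F_i'})$ and $v'\notin V_0$. Then $v'-v(\gamma_i)$ is not algebraic over $M$ and the block, so it too is independent from the block over $M$. Transfer its type to the other blocks indexed by $I$, and apply the independence theorem. We find that the formula
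\begin{equation}\label{eq:formula}
\bigwedge_{i\in I}\theta\big(v+v(\gamma_i);b_{F_i},b_{F_i'}\big),
\end{equation}
with $v$ ranging over a suitable orbit of vectors, is consistent. Its parameters lie in $\acl(M\cup\{b_S:S\in\mathcal{F}\})$, so by Lemma \ref{lem:wit}(1) it has a solution there. By \eqref{eq:span}, this solution has the form $u+v(\lambda)$ with $u\in V_0+\spn(w_\emptyset)$ and $\lambda\in\Lambda^n$.

\medskip
\noindent\emph{Step 4: The contradiction.} We claim there is $i\in I$ such that $\lambda+\gamma_i$ takes every value in $\Lambda$ on each of $\Lambda^k\times\{0\}$ and $\Lambda^k\times\{1\}$. Otherwise there are $\varepsilon\in\{0,1\}$ and $I'\subseteq I$ of size $|\Lambda|$ such that, for each $i\in I'$, the function $\lambda+\gamma_i$ omits some value $\alpha_i$ on $\Lambda^k\times\{\varepsilon\}$. Fix a bijection $\beta:I'\to\Lambda$, and a position $j\in\Lambda^k\times\{\varepsilon\}$ whose $i$-th coordinate is $\alpha_i-\beta(i)$ for all $i\in I'$. For the $i$ with $\beta(i)=\lambda_j$ we get $(\lambda+\gamma_i)_j=\alpha_i$, which is impossible.

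Take $i$ as in the claim, and put $\mu=\lambda+\gamma_i$ and $\alpha=\mu_{j_i}$. Replace the position $j_i$ by $2^t$ consecutive positions, each carrying the letter $\alpha$, and shift the later positions accordingly. Let $\mu^*$ be the resulting word. For $0\leq l\leq2^t$, let $G_l$ consist of the shifted copy of $F_i$ together with the first $l$ new positions.

Suppose $l<l'$. At the new positions, $(\mu^*,G_l,G_{l'})$ shows the triple $(\alpha,0,1)$, and possibly also $(\alpha,1,1)$ and $(\alpha,0,0)$. The last two already occur in $Q$, by the choice of $i$. So $(\mu^*,G_l,G_{l'})$ has the same pattern as $(\mu,F_i,F_i')$. Put $v^*=u+v(\mu^*)$. By \eqref{eq:formula} and $(\ddagger)$, the formula $\theta(v^*;b_{G_l},b_{G_{l'}})$ holds for all $l<l'$. Hence the $2^t+1$ formulas $\varphi(\cdot,b_{G_l})$ cut out distinct subsets of the solution set of $\chi(\cdot,v^*)$. That set has at most $t$ elements, a contradiction.
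\end{proof}

\begin{Theorem}\label{thm:ob}
A primitive $\omega$-categorical theory which is simple and one-based is $\omega$-stable.
\end{Theorem}
\begin{proof}
We show by induction on $\rk(a/e)$ that, for every set $B$, the type $\tp(a/e)$ has at most $|B|+2^{\aleph_0}$ extensions to $Be$. This is clear in rank zero. In rank one, each extension is algebraic or nonforking, and by Proposition \ref{prop:stat} a global nonforking extension is determined by its restriction to a fixed countable model $M$ with $e\in M^{\eq}$. In higher rank, choose $a'\in\acl(ae)$ of rank one over $e$, and apply the induction hypothesis to $\tp(a'/e)$ and to the conjugates of $\tp(a/ea')$.

So $T$ is stable in every cardinal at least $2^{\aleph_0}$, and is therefore superstable. By Lachlan's theorem \cite{Lac74}, superstable $\omega$-categorical theories are $\omega$-stable.
\end{proof}

\section{A lower bound for theories which are not one-based}\label{sec:lb}

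{\bf In this section $T$ is simple and not one-based.} We prove that its growth is at least doubly exponential. The first two subsections use only simplicity and $\omega$-categoricity, and we do not assume that $T$ is supersimple.

\subsection{Points and lines}

We first check that canonical bases can be taken in $\U^{\eq}$.

\begin{Lemma}\label{lem:cb}
For all imaginaries $a,z$ there is a least closed $X\subseteq\acl(z)$ with $a\ind_Xz$. It has the same bounded closure as the canonical base of $a$ over $z$.
\end{Lemma}
\begin{proof}
Let $\kappa$ be that canonical base. Choose $z'\equiv_{\bdd(\kappa)}z$ with $z'\ind_\kappa z$. Then $\bdd(z)\cap\bdd(z')=\bdd(\kappa)$. Call two pairs in the sort of $(z,z')$ equivalent if they give the same intersection of bounded closures. This relation is invariant, hence definable. Let $y$ be the class of $(z,z')$. An automorphism fixes $y$ if and only if it fixes $\bdd(\kappa)$ setwise. So $y\in\dcl(\kappa)$ and $\kappa\in\bdd(y)$. By Fact \ref{fact:simple}(3) we may take $X=\acl(y)$.
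\end{proof}

We denote this set by $\cb(a/z)$. It is unchanged by nonforking extension, and $\cb(a'/z)\subseteq\cb(a/z)$ whenever $a'\in\acl(a)$.

By assumption, there are two imaginaries which are dependent over the intersection of their closures. By Lemma \ref{lem:fin} this intersection is $\acl(e)$ for some $e$. For the rest of the section, types, closures, canonical bases and independence are taken over $e$. The meanings of $\gen{A}$, $g$ and $\delta_k$ are unchanged.

\begin{Definition}{\em
A \emph{link} is a dependent pair $(a,c)$ with $\acl(a)\cap\acl(c)=\acl(\emptyset)$. It is \emph{reduced} if $\cb(a/c)=\acl(c)$ and $\cb(c/a)=\acl(a)$. It is \emph{tight} if it is reduced and the following hold.
\begin{enumerate}
\item If $a'\equiv_ca$ and $a'\ind_ca$, then $a'\ind a$.
\item If $c'\equiv_ac$ and $c'\ind_ac$, then $c'\ind c$.
\end{enumerate}}
\end{Definition}

For every link $(a,c)$ there is a reduced link $(a_1,c_1)$ with $a_1\in\acl(a)$ and $c_1\in\acl(c)$. Indeed, by Lemma \ref{lem:fin} we can take a dependent pair of this form whose closures are minimal.

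\begin{Lemma}\label{lem:tight}
There is a tight link.
\end{Lemma}
\begin{proof}
If $(a,c)$ is a link and $a'\ind_ca$, then $\acl(a)\cap\acl(a')\subseteq\acl(a)\cap\acl(c)=\acl(\emptyset)$. So a failure of (1) or (2) produces a link whose two entries have the same type. If there is no such link, then any reduced link is tight.

Otherwise, among the types $q$ which are realized by both entries of some link, choose one for which the closure of a realization has the fewest closed subsets. There are finitely many vectors $D(a/c)$ with $a,c\models q$. Fix a linear order $\preceq$ on them which extends the coordinatewise order. Choose a link $(a,c)$ with $a,c\models q$ for which the $\preceq$-minimum of $D(a/c)$ and $D(c/a)$ is as large as possible. Let $(a_1,c_1)$ be a reduced link inside it. We claim this link is tight.

Suppose not. By symmetry we may assume that some $a_1'$ violates (1). Then $(a_1,a_1')$ is a link, so $\acl(a_1)=\acl(a)$ by the choice of $q$. Choose $a'$ with $a'a_1'\equiv_{c_1}aa_1$. Then $(a,a')$ is a link of realizations of $q$, and $a\ind_{c_1}a'$. Hence
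\[
D(a/c)\leq D(a/c_1)=D(a/c_1a')\leq D(a/a').
\]
If the last inequality were an equality, then $\cb(a/c_1a')$ would lie in $\acl(c_1)\cap\acl(a')=\acl(\emptyset)$, although $a$ and $c_1$ are dependent. So $D(a/c)\prec D(a/a')$. Since $D(a'/c_1)=D(a/c_1)$, the same argument gives $D(a/c)\prec D(a'/a)$. This contradicts the choice of $(a,c)$.
\end{proof}

Fix a tight link $(a,c)$. The sort of $c$ carries only finitely many strong types. So, after adding to $e$ a finite part of $\acl(e)$, we may assume that $\tp(c)$ has a unique extension to $\acl(\emptyset)$. The link remains tight. From now on, a \emph{point} is a realization of $\tp(a)$, a \emph{line} is a realization of $\tp(c)$, and a point $x$ is \emph{on} a line $z$ if $xz\equiv ac$.

\begin{Lemma}\label{lem:m}
There is $m$ such that every line $z$ is algebraic over any $m$ points on $z$ which are independent over $z$, and the same holds with points and lines exchanged.
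\end{Lemma}
\begin{proof}
Suppose the first statement fails for every $m$. By Ramsey's theorem, compactness and Fact \ref{fact:simple}(4), there are a line $z$ and a Morley sequence $I$ over $z$ of points on $z$ such that $z\notin\acl(I)$. Since the link is reduced, this contradicts Fact \ref{fact:simple}(3) and Lemma \ref{lem:cb}. The second statement is symmetric.
\end{proof}

\subsection{A large canonical base}

Let $r=m^3$. Generic points on $r$ lines have those lines as their canonical base. The next lemma shows that the points can be correlated so that the canonical base also contains one extra point.

\begin{Lemma}\label{lem:gain}
Suppose $B=(w,c_1,\dots,c_r)$ is an independent tuple consisting of a point and $r$ lines. Then there is a tuple $\bar x$ of $r$ points with $\cb(\bar x/B)=\acl(B)$.
\end{Lemma}
\begin{proof}
We first encode $w$ in lines which are individually independent from it. Take a line $z$ through $w$, and points $y_1,\dots,y_m$ on $z$ such that $w,y_1,\dots,y_m$ are independent over $z$. By tightness, $y_l\ind w$ for each $l$. Through each $y_l$ take $m$ lines which, together with $w$, are independent over $y_l$. List all of these lines as $\bar z=(z_1,\dots,z_{m^2})$. Then $z_j\ind w$ for every $j$. By two applications of Lemma \ref{lem:m}, $z\in\acl(\bar z)$, and so $\cb(\bar z/w)=\acl(w)$. Both properties depend only on $\tp(\bar z/w)$.

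Fix an $m$-to-one map $i\mapsto j(i)$ from $[r]$ onto $[m^2]$. We next move $\bar z$ over $w$ so that
\begin{equation}\label{eq:meet}
\bar z\ind_wc_1\dots c_r,\quad\text{and }c_i\text{ and }z_{j(i)}\text{ have a common point for every }i.
\end{equation}
Fix $i$. By tightness, some line is independent from $z_{j(i)}$ and has a point in common with it. All lines have the same type over $\acl(\emptyset)$, and $z_{j(i)}\ind w$. So by the independence theorem and extension there is $c_i^*\equiv_{\acl(w)}c_i$ which is independent from $w\bar z$ and has a point in common with $z_{j(i)}$. An automorphism fixing $\acl(w)$ and sending $c_i^*$ to $c_i$ yields a nonforking extension of $\tp(\bar z/\acl(w))$ to $c_i$, which says that $c_i$ and $z_{j(i)}$ have a common point. The $c_i$ are independent over $w$, so the independence theorem over $\acl(w)$ gives \eqref{eq:meet}. In particular $z_j\ind B$ for every $j$.

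Now choose $x_1,\dots,x_r$ in turn, with $x_i$ on both $c_i$ and $z_{j(i)}$, and
\[
x_i\ind_{c_iz_{j(i)}}B\bar zx_1\dots x_{i-1}.
\]
Since $z_{j(i)}\ind B$, transitivity gives $x_i\ind_{c_i}B$. Therefore $\cb(\bar x/B)\supseteq\cb(x_i/c_i)=\acl(c_i)$.

For fixed $j$, the $m$ lines $c_i$ with $j(i)=j$ are independent over $z_j$. By the choice of the $x_i$, the corresponding pairs $c_ix_i$ are also independent over $z_j$. Lemma \ref{lem:m} now gives $z_j\in\acl(\bar x)$. Hence $\cb(\bar x/B)\supseteq\cb(\bar z/B)=\cb(\bar z/w)=\acl(w)$.
\end{proof}

\subsection{Counting}

We now realize these types inside finitely generated substructures. Let $K$ bound the lengths of the lifts of $e$, of points and of lines. Let $k=(r+2)K$, and let $\ell$ be the length of a realization of $\delta_k$. Call a tuple \emph{short} if it consists of at most $r+1$ points and lines. Choose $C\geq2$ such that the closure of any short tuple contains at most $C$ short tuples. A point or line \emph{of} a substructure $A$ is one which has a lift in $A$.

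\begin{Lemma}\label{lem:step}
Let $A$ be a finite substructure containing a lift of $e$. There is a substructure $A^+$, generated by $A$ and $\ell$ further elements, with the following property. Let $\mathcal{B}$ be a set of short tuples of $A$. For each $B\in\mathcal{B}$, let $p_B$ be the type over $B$ of a short tuple whose canonical base over $B$ is $\acl(B)$. Then each $p_B$ is realized by a short tuple $\bar x_B$ of $A^+$ with $\bar x_B\ind_BA$, and the map $B\mapsto\bar x_B$ is at most $C$-to-one.
\end{Lemma}
\begin{proof}
Choose $d\models\delta_k$ with $d\ind A$, and let $A^+=\gen{Ad}$. Given $B$, let $\tilde B$ be a tuple from $A$ consisting of lifts of $e$ and of the entries of $B$. Take a nonforking extension of $p_B$ to $\tilde B$. By Lemma \ref{lem:wit}(2), it has a realization $\bar x_B$ with a lift in $\gen{\tilde Bd}$. Since $d\ind_{\tilde B}A$, we have $\bar x_B\ind_{\tilde B}A$, and so $\bar x_B\ind_BA$. Consequently $\cb(\bar x_B/A)=\acl(B)$. Thus $\bar x_B$ determines $\acl(B)$, which leaves at most $C$ possibilities for $B$.
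\end{proof}

\begin{Proposition}\label{prop:lb}
There is $\epsilon>0$ such that $g(n)\geq2^{2^{\epsilon n}}$ for all sufficiently large $n$.
\end{Proposition}
\begin{proof}
Let $A$ be a finite substructure containing a lift of $e$, and let $W$ be a set of $N$ points of $A$. Apply Lemma \ref{lem:step} three times, obtaining $A\subseteq A_1\subseteq A_2\subseteq A_3$. The first application assigns to each $w\in W$ a line $z$ through it. The second assigns to each such $z$ a point $y$ on it, with $y\ind_zA_1$. The third assigns to each such $y$ a line $z'$ through it, with $z'\ind_yA_2$. These applications are allowed because the link is reduced. By tightness $z'\ind z$, and by transitivity $z'\ind_zA_1$. Hence $z'\ind A$. We have found a set $L_1$ of at least $N/C^3$ lines of $A_3$, each independent from $A$.

Repeat this with $A_3$ in place of $A$ and with the same set $W$, and continue for $r$ rounds in total. We obtain sets $L_1,\dots,L_r$, each of at least $N/C^3$ lines, such that every tuple in
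\[
\mathcal{B}=W\times L_1\times\dots\times L_r
\]
is independent. Apply Lemma \ref{lem:step} once more, to $\mathcal{B}$ and the types given by Lemma \ref{lem:gain}. The resulting substructure has at least $N^{r+1}/C^{3r+1}$ distinct $r$-tuples of points, and therefore at least $N^{1+1/r}/C^4$ points. If $N\geq C^{8r}$, this is at least $N^{1+1/(2r)}$. We have used $(3r+1)\ell$ new generators.

There are infinitely many points, so we may start with $N\geq C^{8r}$. After $t$ repetitions we have a substructure with $O(t+1)$ generators and at least $2^{(1+1/(2r))^t}$ points. A substructure $A'$ has at most $|A'|^K$ points, and $g$ is nondecreasing. The bound follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:poly}, and universal theories}\label{sec:end}

We now assemble the preceding sections, and then turn to Palyutin's question.

\begin{proof}[Proof of Theorem \ref{thm:main}]
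If $T$ is NIP, then it is stable by Lemma \ref{lem:nsop}. So in either case $T$ is simple. If $T$ is one-based, then it is $\omega$-stable by Theorem \ref{thm:ob}, and (1) or (2) holds by Proposition \ref{prop:growth}. If $T$ is not one-based, then (3) holds by Proposition \ref{prop:lb}. In that case $T$ is not $\omega$-stable, because $\omega$-stable $\omega$-categorical theories are one-based by the theorem of Cherlin, Harrington and Lachlan \cite{CHL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
By Proposition \ref{prop:ip}, $T$ is NIP. The hypothesis excludes range (3) of Theorem \ref{thm:main}, so $T$ is $\omega$-stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pal}]
In both cases $T$ is $\omega$-stable, by Theorems \ref{thm:poly} and \ref{thm:main}. Every infinite substructure of $\U$ is a model of $T$, and hence is elementary by model completeness.

Suppose $T$ is not $\aleph_1$-categorical. By the Baldwin--Lachlan theorem \cite{BL}, $T$ has a Vaughtian pair. By Vaught's two-cardinal theorem, it has a model $N$ of size $\aleph_1$ with a countably infinite definable set $Z$. Let $Y\subseteq N$ be an uncountable definable set of least Morley rank and degree. The formulas which hold for all but countably many elements of $Y$ form a complete nonalgebraic type $p$ over $N$. Choose a finite tuple $b$ from $N$ such that $Z$ is defined over $b$ and $p$ does not fork over $b$. For $i<\omega$, choose $a_i\in Y$ realizing the restriction of $p$ to the countable set $Zba_0\dots a_{i-1}$. Then $(a_i:i<\omega)\ind_bZ$.

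The substructure generated by $b$ and the $a_i$ is infinite, so it is elementary, and it contains infinitely many elements of $Z$. By independence all of these lie in $\acl(b)$, which contradicts $\omega$-categoricity. So $T$ is $\aleph_1$-categorical, and by Morley's theorem it is totally categorical.
\end{proof}

\end{document}
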